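\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Del}{\Delta}
\newcommand{\sig}{\sigma}
\newcommand{\tm}{T_{\max}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}
\title{The number of switches between sensing and secretion\\ determines the critical dimension for chemotactic blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
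We study Keller--Segel systems in which cells switch between finitely many phenotypes, each with its own diffusivity, chemotactic sensitivity and secretion rate. Let $d$ be the least number of switches leading from a chemotactic to a secreting phenotype. For every network with positive diffusivities and constant rates, the critical dimension of the fully parabolic system is shown to be $2d+2$. Below it all solutions are bounded. At it, small masses give bounded solutions, while in a ball large masses can blow up in finite time. Above it, finite-time blow-up occurs in a ball at every mass. In two- and three-dimensional balls we also characterise the networks that admit finite-time blow-up when sessile phenotypes and state-dependent rates are allowed.
\end{abstract}

\section{Introduction}
In the Keller--Segel model \cite{KS} every cell both follows an attractant and secretes it. In two or more dimensions this feedback can drive the density to infinity in finite time \cite{HV,W13}. Real populations, however, may divide such tasks among phenotypes. Macfarlane, Lorenzi and Painter \cite{MLP} modelled cells that alternate between a chemotactic and a secreting state, found no blow-up in simulations with constant switching rates, and proposed an extension to many states; see \cite{LP} for a continuous analogue. Painter and Winkler \cite{PW} proved that solutions of the two-state model are bounded in dimensions $n\le3$, although fast switching can make them arbitrarily large. This raises the general question of which divisions of labour prevent chemotactic collapse.

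We address it for the problem
\begin{equation}\label{0}
\left\{\begin{array}{ll}
\pa_t u_i=D_i\Del u_i-\chi_i\na\cdot(u_i\na v)+\sum_{j\ne i}(q_{ji}u_j-q_{ij}u_i), & x\in\Om,\ t>0,\\[1mm]
\pa_t v=\Del v-v+\sum_{j}a_ju_j, & x\in\Om,\ t>0,\\[1mm]
D_i\,\pa_\nu u_i=\pa_\nu v=0, & x\in\pa\Om,\ t>0,\\[1mm]
u_i(x,0)=u_{i0}(x),\quad v(x,0)=v_0(x), & x\in\Om,
\end{array}\right.
\end{equation}
where $i=1,\dots,N$, $\Om\subset\R^n$ is a smooth bounded domain, and $D_i,\chi_i,a_i\ge0$ are constants. Phenotype $i$ is called \emph{chemotactic} if $\chi_i>0$, \emph{secreting} if $a_i>0$, \emph{motile} if $D_i>0$ and \emph{sessile} if $D_i=0$. We always assume the following.
\begin{itemize}
\item[(H1)] Each rate $q_{ij}$ is a smooth function of $(u_1,\dots,u_N,v)\in[0,\infty)^{N+1}$. It either vanishes identically or takes values in a fixed interval $[q_-,q_+]\subset(0,\infty)$. In the latter case we write $i\to j$.
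\item[(H2)] Chemotactic phenotypes are motile, and from each sessile phenotype some chain of switches leads to a motile one.
\item[(H3)] The data $u_{i0},v_0\in W^{1,\infty}(\Om)$ are nonnegative, with mass $m:=\sum_i\int_\Om u_{i0}>0$.
\end{itemize}
The \emph{length} of a chain $i_0\to i_1\to\dots\to i_l$, $l\ge0$, is the number of $k\in\{1,\dots,l\}$ for which $i_k$ is motile. Let $\lambda(i)$ be the least length of a chain from a chemotactic phenotype to $i$, and put
\begin{equation}\label{d}
d:=\min\{\lambda(i)\ |\ a_i>0\},\qquad\text{where }\min\emptyset:=\infty .
\end{equation}
If all phenotypes are motile, $d$ is the least number of switches between sensing and secreting. Thus $d=0$ for the classical system, and $d=1$ for the model of \cite{PW}.

On the mathematical side, the main difficulty is to detect blow-up in (\ref{0}). For fully parabolic systems, the standard approach rests on a Lyapunov functional \cite{W13,MW} or on a perturbation of one \cite{Log}. The closest relative of (\ref{0}) is the model with one diffusing intermediate substance and no switching, for which Fujie and Senba \cite{FS} found such a functional and proved boundedness for $n\le3$. With it, Mao, Liu and Li obtained finite-time blow-up for $n\ge5$ \cite{MLL1} and recently for $n=4$ \cite{MLL2}. When the attractant solves an elliptic equation, comparison methods are available \cite{TW17,TW24}. The two-state model with sessile secretors also has a Lyapunov functional, and its planar solutions are global but may be unbounded \cite{LS21,LS24}. For (\ref{0}) in general, and even for the model of \cite{PW}, we know of neither a Lyapunov functional nor a comparison principle.

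\medskip\noindent
{\bf Main results.} We begin with the networks that prevent collapse.

\begin{prop}\label{p1}
If $n<2d+2$, then every solution of (\ref{0}) is global, and
\[
\sup_{t>0}\Big\{\sum_i\|u_i(\cdot,t)\|_{L^\infty(\Om)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Om)}\Big\}<\infty .
\]
If $n=2d+2$, there is $m_0>0$ such that the same holds whenever $m<m_0$.
\end{prop}

\begin{prop}\label{p2}
If $n=2$ and $a_i\chi_i=0$ for all $i$, then every solution of (\ref{0}) is global.
\end{prop}

Our main result states that the dimension $2d+2$ is sharp for every network of motile phenotypes, whatever the values of the coefficients.

\begin{theo}\label{t1}
Let $\Om=B_R(0)\subset\R^n$, let all $D_i$ be positive and all $q_{ij}$ constant, and suppose that
\[
n\ge2d+2 .
\]
Then there is $m_\star\ge0$, with $m_\star=0$ if $n>2d+2$, such that for all $m>m_\star$ and $T_0>0$ one can find smooth radial data of mass $m$ for which the solution of (\ref{0}) blows up no later than $T_0$.
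\end{theo}

In particular, the model of \cite{PW} admits finite-time blow-up for all $n\ge4$ and all switching rates, so the restriction $n\le3$ made there is optimal. In the physical dimensions we obtain a classification under (H1)--(H3) alone.

\begin{theo}\label{t2}
Let $\Om=B_R(0)\subset\R^n$.
\begin{itemize}
\item[(i)] For $n=2$, some solution of (\ref{0}) blows up in finite time if and only if $a_i\chi_i>0$ for some $i$. In that case such solutions exist at every sufficiently large mass.
\item[(ii)] For $n=3$, some solution of (\ref{0}) blows up in finite time if and only if $d=0$. In that case such solutions exist at every mass, and otherwise all solutions are bounded.
\end{itemize}
\end{theo}

So any overlap of the two tasks, however weak or short-lived, permits collapse. In three dimensions even a perfect division of labour fails to prevent it if a cell can pass from sensing to secreting through sessile states only, as in the model of \cite{LS24}. Our blow-up results concern radial solutions, and we do not determine the value of the threshold mass.

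The cumulated densities used below go back to \cite{JL}, moment functionals to \cite{Nag}, and collapsing subsolutions for indirect production to \cite{TW17,TW24}. The functional in Section \ref{s44} is a weighted form of the classical Keller--Segel energy, whose unweighted expression in cumulated variables appears in \cite{MLL2}. What we add is a sign estimate for the signal gradient outside a slowly shrinking cluster, which makes a scalar barrier applicable to the fully parabolic system, and a choice of weights for which the energy stays nonnegative and the errors due to switching stay bounded.

\section{Heuristic motivation}
The following consideration explains the number $2d+2$ and is not used in the proofs. Suppose that all phenotypes are motile and that a chemotactic cluster of mass $m$ rests at the origin. A cell leaving the chemotactic state needs $d-1$ further switches and one act of secretion before it contributes to $v$. After a short time $\sig$ it has therefore produced an expected amount of order $\sig^d$, spread over a distance of order $\sqrt\sig$. For $n>2d$ this suggests
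\[
-v_r(r)\approx m\int_0^1\sig^d\,\frac{r}{\sig^{1+n/2}}\,e^{-r^2/\sig}\,d\sig\approx m\,r^{2d+1-n}.
\]
To confine diffusing cells at scale $r$, a drift must exceed a large multiple of $1/r$. This happens at all small scales if $n>2d+2$, or if $n=2d+2$ and $m$ is large.

An actual cluster is not a point, and the signal left at its earlier positions may pull outward. For $d\ge1$ the radial force kernel is integrable in time, and this effect is small if the cluster is only required to shrink slowly. For $d=0$ integrability fails, and other arguments are needed.

\section{Boundedness results. Proofs of Propositions \ref{p1} and \ref{p2}}
\subsection{Local existence. Sessile phenotypes}
The usual contraction argument (\cite[Theorem 3.1]{HW}), with the sessile components treated as ordinary differential equations, and parabolic regularity theory provide local solutions.

\begin{lem}\label{loc}
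There are $\tm\in(0,\infty]$ and a unique nonnegative classical solution of (\ref{0}) with $u_i\in C^0(\bom\times[0,\tm))$ and $v\in\bigcap_{p>n}C^0([0,\tm);W^{1,p}(\Om))$. It satisfies $\sum_i\int_\Om u_i=m$. If $\tm<\infty$, it blows up in the sense that $\limsup_{t\nearrow\tm}\sum_i\|u_i(\cdot,t)\|_{L^\infty(\Om)}=\infty$. Smooth data give solutions that are smooth in $\Om\times[0,\tm)$, and radial data in a ball give radial solutions.
\end{lem}

We write $\|\cdot\|_p$ for the norm of $L^p(\Om)$. For all $\sig>0$, the Neumann heat semigroup satisfies
\begin{equation}\label{heat}
\|e^{\sig\Del}f\|_\infty\le C(1+\sig^{-\frac n2})\|f\|_1,\qquad
\|\na e^{\sig\Del}f\|_p\le C\sig^{-\frac12}\|f\|_p\quad(p=1,\infty)
\end{equation}
by \cite[Lemma 1.3]{W10}. By duality, $\|e^{\sig\Del}\na\cdot f\|_\infty\le C\sig^{-1/2}\|f\|_\infty$ if $f\cdot\nu=0$ on $\pa\Om$. Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $\Om$ and the coefficients of (\ref{0}).

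Sessile cells are not smoothed, but they are controlled by their inflow.

\begin{lem}\label{sess}
Let $\Sigma$ be a set of sessile phenotypes, and let $\Sigma'$ consist of all $j\notin\Sigma$ with $j\to i$ for some $i\in\Sigma$. Then for $x\in\Om$ and $0\le t_0\le t<\tm$,
\[
\sum_{i\in\Sigma}u_i(x,t)\le C\sum_{i\in\Sigma}u_i(x,t_0)+C\int_{t_0}^te^{-c(t-s)}\sum_{j\in\Sigma'}u_j(x,s)\,ds .
\]
\end{lem}
\begin{proof}
For fixed $x$, regard the rates as given functions of $t$. Then $(u_i)_{i\in\Sigma}$ solves a linear cooperative system with inhomogeneity at most $C\sum_{j\in\Sigma'}u_j$. Let $y\ge0$ solve the homogeneous system. Then $|y|:=\sum_i y_i$ is nonincreasing, $y_j'\ge-Nq_+y_j+q_-y_i$ if $i\to j$ within $\Sigma$, and $|y|'\le-q_-y_j$ if some switch leads from $j$ out of $\Sigma$. By (H2), each $i\in\Sigma$ starts a chain that leaves $\Sigma$. Integrating along the chain that starts at the largest component of $y(t)$ gives $|y(t+1)|\le(1-c)|y(t)|$. The claim follows by variation of constants.
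\end{proof}

\subsection{Smoothing along chains of switches}
Fix $0<t_0<t_1<\tm$. Here $K$ denotes constants that may also depend on $m$ and on the solution at time $t_0$, but not on $t_1$. With all suprema taken over $t\in[t_0,t_1]$, put
\[
Z:=m+\max_i\sup\|u_i\|_\infty,\quad G:=\sup\|\na v\|_\infty,\quad
Y_i(\tau):=\sup\|e^{\tau\Del}u_i\|_\infty,\quad\tau_0:=\Big(\frac mZ\Big)^{\frac2n}.
\]

\begin{lem}\label{ZG}
For all $i$ and $\tau>0$ we have
\begin{align}
Y_i(\tau)&\le K+Cm(\tau+\tau_0)^{-\frac n2},\label{Y}\\
G&\le K+C\sum_{i:\,a_i>0}\int_0^\infty\sig^{-\frac12}e^{-\sig}\,Y_i(\sig/2)\,d\sig,\label{G}\\
Z&\le K+CmG^n.\label{Z}
\end{align}
\end{lem}
\begin{proof}
For (\ref{Y}), use $Y_i\le Z=m\tau_0^{-n/2}$ if $\tau\le\tau_0$, and (\ref{heat}) otherwise. Duhamel's formula for $v$ and (\ref{heat}) give (\ref{G}). For motile $i$ and $\theta\in(0,1]$, Duhamel's formula from time $\max\{t_0,t-\theta\}$ yields
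\[
\|u_i(\cdot,t)\|_\infty\le K+Cm\theta^{-\frac n2}+C(G\sqrt\theta+\theta)Z .
\]
By Lemma \ref{sess}, a bound of the same form holds for sessile $i$, and hence for $Z$. Taking $\theta=c(1+G)^{-2}$ with small $c$ proves (\ref{Z}).
\end{proof}

Each motile phenotype on the way to secretion improves the exponent in (\ref{Y}) by one.

\begin{proof}[Proof of Proposition \ref{p1}]
Let $d':=\min\{d,n\}$. Put $\kappa:=\frac34$ if $n<2d+2$ and $\kappa:=1$ if $n=2d+2$, so that $d'+\kappa\ge\frac n2$. We claim that for $k=0,\dots,d'$,
\begin{equation}\label{ind}
Y_i(\tau)\le K+Cm(\tau+\tau_0)^{k-d'-\kappa}\qquad\text{whenever }\lambda(i)\ge k .
\end{equation}
For $k=0$ this follows from (\ref{Y}). Let $1\le k\le d'$, assume (\ref{ind}) for $k-1$, and let $i$ be motile with $\lambda(i)\ge k$. Then $\chi_i=0$, and $j\to i$ implies $\lambda(j)\ge k-1$. Duhamel's formula from time $\max\{t_0,t-1\}$ gives
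\[
Y_i(\tau)\le K+C\sum_{j\to i}\int_0^1Y_j(\tau+D_i\sig)\,d\sig,
\]
which implies (\ref{ind}) for this $i$, because $k-1-d'-\kappa<-1$. Next let $\Sigma$ be the set of sessile $i$ with $\lambda(i)\ge k$. Every $j\in\Sigma'$ has $\lambda(j)\ge k$ and is therefore motile, so Lemma \ref{sess} extends (\ref{ind}) to $\Sigma$.

Inserting (\ref{ind}) with $k=d'$ into (\ref{G}) gives $G\le K+Cm\tau_0^{1/2-\kappa}$. By (\ref{Z}),
\[
Z\le K+Cm^{n+1}(Z/m)^{2\kappa-1}.
\]
This bounds $Z$ independently of $t_1$ if $\kappa=\frac34$, and also if $\kappa=1$ and $Cm^n\le\frac12$. Hence $\tm=\infty$, and the bound for $v$ follows from its equation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Suppose that $\tm<\infty$, and take $t_0=\tm-\delta$ with small $\delta>0$. If $a_i>0$, then $\chi_i=0$, so Duhamel's formula and (\ref{Y}) give $Y_i(\tau)\le K+C\delta m(\tau+\tau_0)^{-1}$, also when $D_i=0$. Thus $G\le K+C\delta\sqrt{mZ}$ and $Z\le K+C\delta^2m^2Z$. If $C\delta^2m^2\le\frac12$, this contradicts Lemma \ref{loc}.
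\end{proof}

\section{Finite-time blow-up. Proofs of Theorems \ref{t1} and \ref{t2}}
From now on $\Om=B_R(0)$, $n\ge2$, the data are smooth and radial, and $t<\min\{1,\tm\}$. There are three cases to consider.
\begin{itemize}
\item[(A)] All $D_i$ are positive, all rates are constant, $d\ge1$ and $n\ge2d+2$. We label the phenotypes so that a chain realising (\ref{d}) starts at $1$.
\item[(B)] $a_1\chi_1>0$, so that $d=0$.
\item[(C)] $n=3$, $d=0$ and $a_i\chi_i=0$ for all $i$.
\end{itemize}
Put $M:=m/|S^{n-1}|$ and
\[
\mu_i(r,t):=\int_0^rs^{n-1}u_i(s,t)\,ds,\qquad F:=-v_r,\qquad\cL:=\pa_r^2-\frac{n-1}r\pa_r ,
\]
and write $d\mu_i=r^{n-1}u_i\,dr$. Then $\sum_i\mu_i(R,t)=M$ and
\begin{equation}\label{mu}
\pa_t\mu_i=D_i\cL\mu_i+\chi_iF\,\pa_r\mu_i+z_i,\qquad\text{where }-C\mu_i\le z_i\le CM .
\end{equation}
We fix a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,\frac R4]$ and $\zeta=0$ on $[\frac R2,\infty)$, and a radially nonincreasing $\phi\in C_0^\infty(B_1(0))$ with $\int_0^1s^{n-1}\phi\,ds=1$. For $r_*\in(0,\frac R8)$ let $\phi_*:=r_*^{-n}\phi(\cdot/r_*)$. In cases (A) and (B) we use the data
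\begin{equation}\label{data}
u_{10}=M\phi_*,\qquad u_{i0}=0\quad(i\ne1),\qquad
v_0(r)=b\int_r^Rs^{2d+1-n}\mu_1(s,0)\,\zeta(s/2)\,ds,
\end{equation}
where $b=1$ in (A) and $b=a_1$ in (B). These are smooth, and $\|v_0\|_1\le CM$.

\subsection{A shrinking barrier}
Given $r_0\le\frac R4$, $T\in[r_0^2,1]$, $l\in\{1,\dots,N\}$ and $\beta\ge2$, let
\begin{equation}\label{rho}
\rho(t):=\frac{r_0}4\Big(1-\frac tT\Big)^l,\qquad B:=D_1(\beta+n)+l .
\end{equation}
For $t_1<\min\{T,\tm\}$ we say that \emph{$F$ confines up to $t_1$} if
\[
\chi_1\,rF(r,t)\ge B\qquad\text{whenever }0\le t\le t_1\text{ and }\rho(t)\le r\le r_0 .
\]
Nothing is required inside the ball of radius $\rho(t)$.

\begin{lem}\label{bar}
If $F$ confines up to $t_1$, then with $M_1:=\mu_1(\frac{r_0}4,0)$ we have
\[
\mu_1(r,t)\ge M_1\Big(1-2\Big(\frac{\rho(t)}r\Big)^\beta\Big)-CMT\big(1+\beta^24^{-\beta}r_0^{-2}\big)
\qquad\text{for }t\le t_1,\ \rho(t)\le r\le r_0 .
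\]
\end{lem}
\begin{proof}
Let $\cP:=\pa_t-D_1\cL-\frac Br\pa_r$. Since $\pa_r\mu_1\ge0$, (\ref{mu}) gives $\cP\mu_1\ge-CM$ in the region considered. For $\Phi_1:=(\rho/r)^\beta$ we compute
\[
\cP\Phi_1=\beta l\,\Phi_1\Big(\frac1{r^2}-\frac1{T-t}\Big).
\]
This is negative only where $r^2>T-t$. There $\frac{\rho^2}{r^2}\le\frac{T-t}{16T}$, and so $\cP\Phi_1\ge-\beta l4^{-\beta}/T$ everywhere. The function $\Phi_2:=(\rho r/r_0^2)^\beta$ satisfies $\Phi_2\le\Phi_1$ and $\Phi_2\le4^{-\beta}(1-\frac tT)(r/r_0)^2$. Hence
\[
\cP\Phi_2\ge-C\beta^2\Phi_2\Big(\frac1{r^2}+\frac1{T-t}\Big)\ge-C\beta^24^{-\beta}r_0^{-2}.
\]
For suitable $C$, therefore,
\[
w:=\mu_1-M_1(1-\Phi_1-\Phi_2)+CMt\big(1+\beta^24^{-\beta}r_0^{-2}\big)
\]
satisfies $\cP w\ge0$. It is nonnegative for $t=0$ and for $r=\rho(t)$. At $r=r_0$ we have $\pa_r(\Phi_1+\Phi_2)=0$ and thus $w_r\ge0$. The maximum principle gives $w\ge0$.
\end{proof}

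\subsection{The signal gradient outside a cluster. Blow-up in case (A)}
Let $\Gamma_\tau$ be the heat kernel of $\R^n$. For $f\in C^0(\bom)$, extended by zero,
\begin{equation}\label{gauss}
|\na(e^{\tau\Del}f-\Gamma_\tau*f)|\le C\|f\|_1\qquad\text{in }B_{3R/4}(0)\text{ for all }\tau>0 .
\end{equation}
Indeed, the difference, extended by zero to $\tau<0$, solves the heat equation in $\Om\times\R$ and has $L^1(\Om)$ norm at most $2\|f\|_1$, so interior estimates apply. For radial $f$ we have $-\pa_r(\Gamma_\tau*f)(r)=\int_0^Rk(r,s,\tau)s^{n-1}f(s)\,ds$, where
\[
k(r,s,\tau):=\int_{S^{n-1}}\frac{r-s\theta_1}{2\tau}\,\Gamma_\tau(re_1-s\theta)\,d\theta=r^{-n-1}k\Big(1,\frac sr,\frac\tau{r^2}\Big).
\]

\begin{lem}\label{ker}
We have $k(r,s,\tau)>0$ for $0\le s\le r$. For all $s\ge0$ and $\tau>0$,
\[
|k(1,s,\tau)|\le C\tau^{-1}(1+\tau)^{-\frac n2}\qquad\text{and}\qquad
\|k(\cdot,s,\tau)\|_{L^2((1,2))}\le C\tau^{-\frac34}(1+\tau)^{-1}.
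\]
\end{lem}
\begin{proof}
Positivity is evident. The set of $\theta$ with $|e_1-s\theta|\le\varrho$ has measure at most $C\varrho^{n-1}$, and $|\na\Gamma_\tau(x)|\le C\tau^{-(n+1)/2}e^{-|x|^2/(8\tau)}$. Hence $|k(1,s,\tau)|\le C/\tau$. Moreover $k(0,s,\tau)=0$ and $|k_r|\le C\tau^{-1-n/2}$, which completes the first bound. The second follows from the first if $\tau\ge1$. If $\tau\le1$, it follows by interpolation with $\int_0^\infty|k|r^{n-1}dr\le C\tau^{-1/2}$.
\end{proof}

The network enters only through the mass of the measures in the next lemma.

\begin{lem}\label{rep}
In cases (A) and (B) there are $D_*\ge1$ and nonnegative measures $\pi_{i,\sig}$ on $[\sig/D_*,D_*\sig]$, $\sig\in(0,1]$, whose masses satisfy $|\pi_{i,\sig}|\le C\sig^d$ and $|\pi_{1,\sig}|\ge c\sig^d$, such that for $r\le\frac{3R}4$,
\begin{equation}\label{F}
\bigg|F(r,t)-F_0(r,t)-\sum_i\int_0^t\!\!\int\!\!\int k(r,s,\tau)\,d\mu_i(s,t-\sig)\,\pi_{i,\sig}(d\tau)\,d\sig\bigg|\le CM .
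\end{equation}
Here $F_0:=-e^{-t}\pa_r(\Gamma_t*v_0)$ is nonnegative, and
\begin{equation}\label{F0}
F_0(r,t)\ge cMr^{2d+1-n}\qquad\text{if }t\le r^2\text{ and }2r_*\le r\le R/4 .
\end{equation}
\end{lem}
\begin{proof}
By (\ref{gauss}), for (\ref{F}) it suffices to show that
\[
v(\cdot,t)=e^{t(\Del-1)}v_0+\sum_i\int_0^t\!\!\int e^{\tau\Del}u_i(\cdot,t-\sig)\,\pi_{i,\sig}(d\tau)\,d\sig .
\]
In (B), take $\pi_{i,\sig}=a_ie^{-\sig}\delta_\sig$. In (A), all secreting phenotypes are non-chemotactic, and all non-chemotactic densities vanish initially. We insert their Duhamel formulas repeatedly into that of $v$. This gives $\pi_{i,\sig}=0$ if $\chi_i=0$. If $\chi_i>0$, then $\pi_{i,\sig}$ is the sum, over all chains $i=i_0\to\dots\to i_l$ with $l\ge1$ and non-chemotactic $i_1,\dots,i_l$, of
\[
a_{i_l}\prod_{j=1}^lq_{i_{j-1}i_j}\int_{\sig_j>0,\ \sum\sig_j<\sig}
e^{-\sig_0-\sum\bar q_{i_j}\sig_j}\ \delta_{\sig_0+\sum D_{i_j}\sig_j}\ d\sig_1\cdots d\sig_l .
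\]
Here the sums run over $j=1,\dots,l$, $\sig_0:=\sig-\sum\sig_j$, and $\bar q_i$ is the total rate of leaving $i$. Only chains with $l\ge d$ contribute, and those with $l$ switches have total mass at most $C(Nq_+\sig)^l/l!$. The remainder of the iteration tends to zero by the same factorial bound. The shortest chain starting at $1$ meets no further chemotactic phenotype, and so contributes at least $c\sig^d$.

The function $-\pa_1v_0$ is odd in $x_1$ and nonnegative for $x_1>0$. Reflection gives
\[
e^tF_0(r,t)=\int_{\{x_1>0\}}\Gamma_t(re_1-x)\big(1-e^{-rx_1/t}\big)\big(-\pa_1v_0(x)\big)\,dx\ge0 .
\]
Restricting the integral to $B_{r/2}(re_1)$ and using (\ref{data}) proves (\ref{F0}).
\end{proof}

Call $(r,t)$ \emph{admissible} if $r\le\frac R4$ and at least one of $t\ge r^2$ and $r\ge2r_*$ holds. The following lemma is the key to case (A). It gives an inward drift at radius $r$ although the cluster is only known to lie in a slightly larger ball.

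\begin{lem}\label{force}
In case (A) there are $\eta,\delta\in(0,\frac12)$ and $L\ge2$, independent of $M$ and $r_*$, with the following property. If $(r,t)$ is admissible and
\[
\mu_1((1+\eta)r,t')\ge(1-\delta)M\qquad\text{for all }t'\in[(t-Lr^2)_+,t],
\]
then $F(r,t)\ge cMr^{2d+1-n}-CM$.
\end{lem}
\begin{proof}
Write $X:=Mr^{2d+1-n}$. By Lemma \ref{ker} and compactness, there is $\eta_0\in(0,\frac12)$ such that $k(1,s,\tau)\ge c$ for $s\le1+\eta_0$ and $\frac1{2D_*}\le\tau\le D_*$. Let $\eta\le\eta_0$. If $t\ge r^2$, the part of the integral in (\ref{F}) with $i=1$, $\frac{r^2}2\le\sig\le r^2$ and $s\le(1+\eta)r$ is at least $c_1X$. If $t<r^2$, then $F_0\ge c_1X$. The constant $c_1>0$ does not depend on $\eta$, $\delta$ or $L$.

By Lemma \ref{ker}, the part with $\sig/r^2$ in a set $E$ has modulus at most
\begin{equation}\label{tail}
CX\int_E\sig^{d-1}(1+\sig)^{-\frac n2}\,d\sig .
\end{equation}
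As $0<d<\frac n2$, the integrand lies in $L^1((0,\infty))$. Fix $L$ so that the part with $\sig/r^2\notin[\frac1L,L]$ has modulus at most $c_1X/4$. Then fix $\eta\le\eta_0$ so that $k(1,s,\tau)\ge0$ for $s\le1+\eta$ and $\frac1{D_*L}\le\tau\le D_*L$.

For the remaining $\sig$, only radii $s>(1+\eta)r$ can contribute negatively. They carry mass at most $\delta M$, summed over all phenotypes, and so contribute at least $-C\delta X$. It remains to choose $\delta$ with $C\delta\le c_1/4$.
\end{proof}

The barrier and the force estimate now sustain each other.

\begin{lem}\label{A}
In case (A), let $M>0$ be arbitrary if $n>2d+2$, and sufficiently large if $n=2d+2$. Then $\tm\to0$ as $r_*\to0$.
\end{lem}
\begin{proof}
Take $\eta,\delta,L$ from Lemma \ref{force}, and fix $\Lambda\ge2$ with $(1+\frac\eta3)(1+\frac L{4\Lambda})\le1+\eta$. In (\ref{rho}) let $l=1$, $r_0=16r_*$ and $T=\Lambda r_0^2$. If $\rho(t)\le r\le r_0$, then
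\begin{equation}\label{slow}
\rho(t')\le\Big(1+\frac L{4\Lambda}\Big)r\qquad\text{for }t'\in[(t-Lr^2)_+,t].
\end{equation}
Such $(r,t)$ are admissible, since $t<r^2$ implies $t\le\frac T2$ and $r\ge\frac{r_0}8$.

With $C$ from Lemma \ref{bar}, fix $\beta$ so that $2(1+\frac\eta3)^{-\beta}+C\Lambda\beta^24^{-\beta}\le\frac\delta4$. Then $B$ is independent of $M$ and $r_0$. Under our assumption on $M$, for all small $r_0$ we have $CT\le\frac\delta4$, and the lower bound in Lemma \ref{force} is at least $B/(\chi_1r)$ for every $r\le r_0$. We claim that
\begin{equation}\label{claimA}
\mu_1\big((1+\tfrac\eta3)\rho(t),t\big)>(1-\delta)M\qquad\text{for all }t<\min\{T,\tm\}.
\end{equation}
This holds at $t=0$. If it first failed at $t_1$, then $F$ would confine up to $t_1$, by (\ref{slow}) and Lemma \ref{force}. Lemma \ref{bar} would then bound the left-hand side at $t_1$ from below by $(1-\frac\delta2)M$, a contradiction. Since $\rho(T)=0$, (\ref{claimA}) implies $\tm\le T$.
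\end{proof}

\subsection{Estimates away from the origin}
For $d=0$ the integral (\ref{tail}) diverges at $\sig=0$, and we need some regularity of the densities. Put
\[
P:=r^{n-1}F,\qquad A(r):=e+Mr^{2-n},\qquad\ell(r):=\ln A(r).
\]

\begin{lem}\label{apr}
If $j$ is motile, $\chi_j=0$ and $u_{j0}=0$, then
\begin{equation}\label{sec}
r^{n-1}u_j\le CM .
\end{equation}
In case (B), moreover,
\begin{align}
\int_r^{2r}P^2(s,t)\,\frac{ds}s&\le CM^2&&\text{for }r\le3R/8,\label{L2}\\
r^2u_i(r,t)&\le CA^5(r)&&\text{for }r\le R/2\text{ and all }i.\label{dens}
\end{align}
\end{lem}
\begin{proof}
We have $u_j\le w:=q_+\int_0^te^{D_j\sig\Del}\sum_iu_i(\cdot,t-\sig)\,d\sig$, and $\|w\|_{W^{1,1}(\Om)}\le CM$ by (\ref{heat}). Radial functions satisfy $r^{n-1}|w|\le C\|w\|_{W^{1,1}(\Om)}$, which proves (\ref{sec}).

In (B) we have $|\na v_0|\le CM|x|^{1-n}$, and hence $F_0\le CMr^{1-n}$. Now (\ref{L2}) follows from (\ref{F}), Minkowski's inequality and scaling, because the second bound of Lemma \ref{ker} is integrable in $\tau$.

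To prove (\ref{dens}), fix $(r,t)$ and a motile $i$. Let $f(\xi,s):=r^n\xi^{n-1}u_i(r\xi,r^2s)$ for $\xi\in(\frac34,\frac54)$ and $0\le s\le s_1:=t/r^2$. Differentiating (\ref{mu}) gives
\[
f_s=D_if_{\xi\xi}+(\gamma f)_\xi+g,\qquad\gamma:=\chi_irF(r\xi,r^2s)-D_i(n-1)/\xi .
\]
For each $s$ we have $\|f\|_{L^1}+\|g\|_{L^1}\le CM$ and, by (\ref{L2}), $\|\gamma\|_{L^2}\le CA(r)$. Also $f(\cdot,0)\le CM$. Take a cut-off $0\le\vartheta\le1$, with uniformly bounded derivatives, that is supported in $\{|\xi-1|<\frac14,\ s>s_1-1\}$ and equals $1$ at $(1,s_1)$. With $\Theta:=\vartheta^8$,
\[
(\pa_s-D_i\pa_\xi^2)(\Theta f)=\big((\Theta\gamma-2D_i\Theta_\xi)f\big)_\xi+(\Theta_s+D_i\Theta_{\xi\xi}-\gamma\Theta_\xi)f+\Theta g .
\]
Let $y:=\sup\Theta f$. Since $\vartheta^{24}f^4\le y^3f$, H\"older's inequality yields
\[
\|\vartheta^6(1+|\gamma|)f\|_{L^{4/3}}\le CA(r)\,y^{\frac34}M^{\frac14}.
\]
The heat semigroup on $\R$ maps $L^1$ to $L^\infty$ with norm $C\sig^{-1/2}$. It and its spatial derivative map $L^{4/3}$ to $L^\infty$ with norms $C\sig^{-3/8}$ and $C\sig^{-7/8}$. Duhamel's formula therefore gives $y\le CM+CA(r)y^{3/4}M^{1/4}$, so that $r^nu_i(r,t)\le y\le CMA^4(r)$. This proves (\ref{dens}) for motile $i$, and Lemma \ref{sess} covers the sessile ones.
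\end{proof}

In the plane this yields a weaker substitute for Lemma \ref{force}, with $\eta=0$.

\begin{lem}\label{force2}
In case (B) with $n=2$ there is $L\ge2$ such that the following holds for all large $M$. If $(r,t)$ is admissible and $\mu_1(r,t')\ge M-M^{9/10}$ for all $t'\in[(t-Lr^2)_+,t]$, then $F(r,t)\ge cM/r-CM$.
\end{lem}
\begin{proof}
As in Lemma \ref{force}, there is a positive contribution $c_1M/r$ to (\ref{F}), and by (\ref{tail}) we can fix $L$ so that the part with $\sig>Lr^2$ has modulus at most $c_1M/(4r)$. For $M^{-10}r^2\le\sig\le Lr^2$, the radii $s\le r$ contribute nonnegatively, and the others at least $-CM^{9/10}(\ln M)/r$. Finally, for $|x|=r$ we split the convolution at $\pa B_{r/2}(x)$ and use (\ref{dens}) to obtain
\[
|\na\Gamma_\sig*u_i|(x)\le C\sig^{-\frac12}M^5r^{-2}+CMr^{-3}.
\]
Hence the part with $\sig<M^{-10}r^2$ has modulus at most $C/r$.
\end{proof}

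\subsection{A weighted energy. Blow-up in case (B)}\label{s44}
Throughout this subsection we are in case (B), $T\le1$ and $t<\min\{T,\tm\}$. Put
\[
U:=\sum_ia_i\mu_i,\qquad Q:=U-P,\qquad J_i:=D_ir^{n-1}\pa_ru_i+\chi_iu_iP .
\]
Thus $Q$ measures how far $F$ is from the Newtonian attraction $r^{1-n}U$. The equation for $v$ reads $v_t=r^{1-n}Q_r-v$. Differentiating it and using (\ref{mu}), we find
\begin{equation}\label{Q}
Q_t=\cL Q+U_t+P,\qquad\Big|U_t-\sum_ia_iJ_i\Big|\le CM .
\end{equation}
Since $\sum_{i\ne1}\mu_i\le CMt$, there is a constant $\overline U=a_1M+CMT$ such that
\begin{equation}\label{Ubar}
a_1(M-\mu_1)\le\overline U-U\le a_1(M-\mu_1)+CMT .
\end{equation}
We use the weight
\[
\omega:=r^{-\frac12}\quad\text{if }n\ge3,\qquad\omega:=\Big(1+\frac r{\rho(t)}\Big)^{-3}\quad\text{if }n=2 .
\]
If $n=2$, we take $M$ large and choose the parameters in (\ref{data}) and (\ref{rho}) as
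\begin{equation}\label{par}
r_0\le M^{-2},\qquad r_*=r_0/M,\qquad T=Mr_0^2,\qquad l=1,\qquad\beta=\sqrt M,
\end{equation}
so that $|\rho\rho'|\le1/M$. In both cases, $\omega_t\le0$, and $\varpi:=-r\omega_r$ satisfies $0<\varpi\le3\omega$ and $|r\varpi_r|\le C\varpi$.

Let $W:=\omega\zeta^2$ and $H(h):=(1+h)\ln(1+h)-h$. All spatial integrals in this subsection are over $(0,\frac R2)$ unless limits are shown. Define
\begin{align*}
\cF&:=\frac12\int rW\big(Q^2+\overline U^2-U^2\big)\,dr+\sum_{i:\,a_i\chi_i>0}\cH_i,
&\cH_i&:=\frac{a_iD_i}{\chi_i}\int r^{2n-3}WH(r^2u_i)\,dr,\\
\cD&:=\int\zeta^2\Big(r\omega Q_r^2+\frac\varpi rQ^2\Big)dr .
\end{align*}
These quantities are nonnegative. Since $H(h)\le h\ln(1+h)$, (\ref{dens}) gives
\begin{equation}\label{ent}
\cH_i\le C\int r^n\omega\ell\,d\mu_i .
\end{equation}

\begin{lem}\label{en}
We have $\cF'\le-\frac1{16}\cD+E$, where $E=CM\ln^2M$ if $n=2$. If $n\ge3$, then $E$ depends on $M$ but not on $r_*$ or $T$.
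\end{lem}
\begin{proof}
The quantities
\[
E_1:=M^2\int\omega\,dr,\qquad E_2:=M\sup_{r<R/2}r^{n-2}\omega\ell^2
\]
obey the bound claimed for $E$. We also have $M^2\sup r\omega\le E_1$. By (\ref{L2}),
\begin{equation}\label{dy}
\int g|P|\,dr\le CM\int g\,dr
\end{equation}
for each positive weight $g$ whose values on intervals $[r,2r]$ are uniformly comparable. No boundary terms occur below, since $P,Q=O(r^n)$ and $r^2u_i=O(r^2)$ at the origin. Let $\varepsilon>0$ be a small constant depending only on $N$.

\emph{The quadratic part.} By (\ref{Q}) and $\omega_t\le0$, the derivative of the first term in $\cF$ is at most
\[
\int rWQ\cL Q\,dr+\int rWQP\,dr-\int rWPU_t\,dr
\le\int rWQ\cL Q\,dr-\sum_ia_i\int rWPJ_i\,dr+CE_1 .
\]
Here we used $QP\le U^2/4$ and (\ref{dy}). Integration by parts gives
\[
\int rWQ\cL Q\,dr=-\int rWQ_r^2\,dr-\int rW_rQQ_r\,dr+\frac n2\int W_rQ^2\,dr .
\]
The first and third terms sum to at most $-\cD$. As $\varpi\le3\omega$, we have $\int\varpi\zeta^2|QQ_r|\,dr\le\frac{\sqrt3}2\cD$. The remaining term $-2\int r\omega\zeta\zeta'QQ_r\,dr$ is at most $\varepsilon\cD+CE_1$ by (\ref{L2}). Thus
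\[
\int rWQ\cL Q\,dr\le-\Big(\frac18-\varepsilon\Big)\cD+CE_1 .
\]

\emph{Secreting phenotypes with $\chi_i=0$.} If $i$ is sessile, then $J_i=0$. Otherwise $r^nu_i\le CMr$ by (\ref{sec}). Since $U_r\ge0$ and $U\le CM$,
\[
-a_i\int rWPJ_i\,dr=a_iD_i\int r^nu_i\Big\{W(U_r-Q_r)+\Big(W_r+\frac{nW}r\Big)P\Big\}dr\le\varepsilon\cD+CE_1 .
\]

\emph{Secreting phenotypes with $\chi_i>0$.} We drop the index and write $h:=r^2u$. By (\ref{dens}),
\begin{equation}\label{hh}
\int r^{2n-5}\omega\big\{h+(1+h)\ln^2(1+h)\big\}dr\le C\int r^{n-2}\omega\ell^2\,d\mu\le CE_2 .
\end{equation}
Up to switching terms, $r^{n-1}u_t$ equals $J_r$. These terms contribute at most $CM\sup r^n\omega\ell\le CE_2$ to $\cH'$. Hence
\[
\cH'\le-\frac{aD}\chi\int J\,\big(r^nW\ln(1+h)\big)_r\,dr+CE_2 .
\]
We insert $h_r=\frac{2h}r+\frac{r^{3-n}}D(J-\chi uP)$ and use $\frac h{1+h}\le\ln(1+h)$ to obtain
\begin{align*}
\cH'-a\int rWPJ\,dr\le{}&-\frac a\chi\int\frac{r^3WJ^2}{1+h}\,dr+C\int r^{n-1}\omega\zeta|J|\ln(1+h)\,dr\\
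&-a\int\frac{rWPJ}{1+h}\,dr+CE_2 .
\end{align*}
By Young's inequality and (\ref{hh}), the first line on the right is at most $CE_2$. For the second, the identity $rJ=Dr^{n-2}(h_r-\frac{2h}r)+\frac{\chi hP}r$ gives
\begin{align*}
-\int\frac{rWPJ}{1+h}\,dr={}&\int\frac{Wh}{1+h}\Big(2Dr^{n-3}P-\frac{\chi P^2}r\Big)dr
+D\int r^{n-2}W\ln(1+h)\,(U_r-Q_r)\,dr\\
&+D\int(r^{n-2}W)_r\ln(1+h)\,P\,dr .
\end{align*}
The bracket in the first integral is at most $D^2r^{2n-5}/\chi$. So by (\ref{dens}) and (\ref{hh}), the first two terms sum to at most $\frac\varepsilon a\cD+CE_2$. By (\ref{dy}), the last term is at most $CM\int r^{n-7/2}\ell\,dr<\infty$ if $n\ge3$, and at most $CM\ell\int(\frac\varpi r+\omega)\,dr\le CM\ln M$ if $n=2$.

Summing over $i$ and taking $(N+1)\varepsilon\le\frac1{16}$ completes the proof.
\end{proof}

The dissipation $\cD$ controls the error in a moment inequality. Let
\[
\cI:=\int r^{n-1}\varpi\zeta^2(M-\mu_1)\,dr,\qquad\cG:=\int\varpi\zeta^2\mu_1\,d\mu_1 .
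\]

\begin{lem}\label{mom}
We have
\[
\cI'\le-a_1\chi_1\cG+C\cD^{\frac12}\Big(\int\frac\varpi r\mu_1^2\,dr\Big)^{\frac12}+CM .
\]
\end{lem}
\begin{proof}
We use $\pa_t\mu_1=J_1+z_1$. The terms containing $z_1$ and $\varpi_t$ are at most $CM$; for $n=2$ note that $\int r|\varpi_t|\,dr\le C|\rho\rho'|$. Diffusion contributes $D_1\int(r^{2n-2}\varpi\zeta^2)_r\,u_1\,dr\le CM$. Since $P\ge a_1\mu_1-Q$, taxis contributes
\[
-\chi_1\int\varpi\zeta^2P\,d\mu_1\le-a_1\chi_1\cG-\chi_1\int\mu_1(\varpi\zeta^2Q)_r\,dr .
\]
Now use $|(\varpi\zeta^2Q)_r|\le C\varpi\zeta(|Q_r|+|Q|/r)$ and the Cauchy--Schwarz inequality.
\end{proof}

For $n\ge3$, the singularity of the weight makes these two inequalities sufficient.

\begin{lem}\label{B3}
In case (B) with $n\ge3$, for every $M>0$ we have $\tm\to0$ as $r_*\to0$.
\end{lem}
\begin{proof}
Here constants may depend on $M$, but not on $T$ or $r_*$. Since $\varpi=\frac12r^{-1/2}$, integration by parts gives $\cG\ge\frac14\int\frac\varpi r\zeta^2\mu_1^2\,dr$, and so $\int\frac\varpi r\mu_1^2\,dr\le4\cG+C$. By Lemmas \ref{en} and \ref{mom}, for large $C_0$ the function $\Psi:=\cI+C_0\cF$ satisfies
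\[
\Psi'\le-c\,\cG+C .
\]
Given $T$, by (\ref{data}) we have $Q(\cdot,0)=0$ on $(0,\frac R2)$. So (\ref{Ubar}) and (\ref{ent}) give $\Psi(0)\le CT$ for all small $r_*$.

Suppose that $\tm>T$. Then for $t<T$ and $r\le\frac R4$,
\[
c\,r^{n-\frac12}(M-\mu_1(r,t))\le\cI\le\Psi\le CT .
\]
For small $T$ it follows that $\mu_1(r_1,t)\ge\frac M2$ with $r_1:=CT^{2/(2n-1)}\le\frac R8$, and hence $\cG\ge cr_1^{-1/2}$. Therefore $0\le\Psi(T)\le(C-cr_1^{-1/2})T$, which is false for small $T$.
\end{proof}

In the plane, the energy concentrates the mass found near $r=\rho(t)$, and the barrier recovers the mass farther out.

\begin{lem}\label{B2}
In case (B) with $n=2$, for all sufficiently large $M$ and every choice (\ref{par}) we have $\tm\le T$.
\end{lem}
\begin{proof}
Let $\Psi:=\cF+M^{-1/2}\cI$. Since $\int\frac\varpi r\,dr\le1$, Lemmas \ref{en} and \ref{mom} and Young's inequality give
\begin{equation}\label{Psi}
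\Psi'\le-c\big(\cD+M^{-\frac12}\cG\big)+CM\ln^2M .
\end{equation}
We have $\int rW\,dr\le\rho^2$ and $\cI\le M\rho^2$, and $\cH_i\le C\rho^2M\ln M$ by (\ref{ent}). With (\ref{data}) and (\ref{Ubar}), this gives $\Psi(0)\le C\rho^2(0)M\ln M$. We claim that for large $M$,
\begin{equation}\label{claimB}
\Psi(t)<M^{\frac95}\rho^2(t)\qquad\text{for all }t<\min\{T,\tm\}.
\end{equation}
By (\ref{Ubar}), $\Psi\ge c\rho^2M(M-\mu_1(\frac\rho2,t))$. So whenever $\Psi\le M^{9/5}\rho^2$,
\begin{equation}\label{conc}
\mu_1\big(\tfrac12\rho(t),t\big)\ge M-CM^{\frac45}\ge M-M^{\frac9{10}}.
\end{equation}
In particular, (\ref{claimB}) implies $\tm\le T$.

Suppose that (\ref{claimB}) first fails at $t_1>0$. Let $t\le t_1$ and $\rho(t)\le r\le r_0$. As in (\ref{slow}), now with $\Lambda=M$, the pair $(r,t)$ is admissible and $\rho(t')\le2r$ for $t'\in[(t-Lr^2)_+,t]$. By (\ref{conc}) and Lemma \ref{force2}, $rF\ge cM$. Since $B\le C\sqrt M$, $F$ confines up to $t_1$. Lemma \ref{bar} and (\ref{par}) then give
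\begin{equation}\label{out}
\mu_1(2\rho(t_1),t_1)\ge M-1 .
\end{equation}

From here on everything is evaluated at $t_1$. There $\Psi'\ge2M^{9/5}\rho\rho'\ge-M$, so (\ref{Psi}) implies
\[
\cD\le CM\ln^2M,\qquad\cG\le CM^{\frac32}\ln^2M .
\]
Put $\xi:=M^{1/4}$. For $r\le\xi\rho$ we have $r\omega\le\xi^2\rho^2\varpi/r$. Using (\ref{L2}) for $r\ge\xi\rho$, we get
\[
\rho^{-2}\int rWQ^2\,dr\le\xi^2\cD+CM^2/\xi .
\]
Since $\varpi\zeta^2\ge c/\xi$ on $[\rho/\xi,2\rho]$, (\ref{out}) gives
\[
M\big(M-\mu_1(\rho/\xi)\big)\le M^2-\mu_1^2(\rho/\xi)\le2M+2\int_{\rho/\xi}^{2\rho}\mu_1\,d\mu_1\le2M+C\xi\cG .
\]
Splitting the integral at $\rho/\xi$ and using (\ref{Ubar}), we infer that
\[
\rho^{-2}\int rW\big(\overline U^2-U^2\big)dr\le C\big(M^2/\xi^2+M+\xi\cG\big).
\]
Altogether $M^{9/5}=\rho^{-2}\Psi\le CM^{7/4}\ln^2M$, which is false for large $M$.
\end{proof}

\subsection{Sessile secretors. Blow-up in case (C)}
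In case (C) there is a chain $i_0\to\dots\to i_l$ with $1\le l\le N$, chemotactic $i_0$, sessile $i_1,\dots,i_l$ and secreting $i_l$. We label $i_0=1$ and $i_l=2$, and take
\[
u_{10}=u_{20}=\frac M2\phi_*,\qquad u_{i0}=0\quad(i\ge3),\qquad v_0=(1-\Del)^{-1}(a_2u_{20}),
\]
with Neumann boundary conditions. A sessile source varies slowly, so its attraction is almost Newtonian.

\begin{lem}\label{newton}
For these data, $F\ge a_2\mu_2/r^2-CM/r$ whenever $r\le\frac R2$.
\end{lem}
\begin{proof}
Let $S:=\sum_{i:\,D_i=0}a_iu_i$. Then $\|S\|_1+\|S_t\|_1\le CM$. The solution of $w_t=\Del w-w+S$ with $w(\cdot,0)=v_0$ and Neumann conditions satisfies
\[
w=\int_0^\infty e^{\sig(\Del-1)}S(\cdot,(t-\sig)_+)\,d\sig,\qquad w_t=\int_0^te^{\sig(\Del-1)}S_t(\cdot,t-\sig)\,d\sig .
\]
By (\ref{heat}),
\[
\int_{B_r(0)}(w+|w_t|)\le CM\int_0^\infty e^{-\sig}\min\big\{1,r^3(1+\sig^{-\frac32})\big\}\,d\sig\le CMr^2 .
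\]
Integrating the equation for $w$ over $B_r(0)$ thus gives $-r^2w_r\ge a_2\mu_2-CMr^2$.

The difference $v-w$ is generated by the motile secreting phenotypes, whose densities are at most $CM|x|^{-2}$ by (\ref{sec}). In $\R^3$ we have $\int_0^\infty|\na\Gamma_\sig|\,d\sig=C|x|^{-2}$ and $|x|^{-2}*|x|^{-2}=C|x|^{-1}$. Hence (\ref{gauss}) yields $|\na(v-w)|\le CM/r$.
\end{proof}

\begin{lem}\label{C}
In case (C), for every $M>0$ we have $\tm\to0$ as $r_*\to0$.
\end{lem}
\begin{proof}
Constants may depend on $M$, but not on $T$ or $r_0$. Fix a small $T>0$. In (\ref{rho}) use the number $l$ of switches in our chain, $r_0=2^{l+2}r_*$ and $\beta=r_0^{-1/2}$, with $r_0$ small depending on $T$. Suppose that $F$ confines up to $t_1$. Then Lemma \ref{bar} gives
\begin{equation}\label{C1}
\mu_1(2\rho(t),t)\ge M/4\qquad\text{for }t\le t_1 .
\end{equation}
By (\ref{mu}) and Lemma \ref{newton}, $\mu_1$ is a supersolution for the operator $\pa_t-D_1\cL+\frac{C_1}r\pa_r+C_1$ with some $C_1>0$. Fix $p$ with $D_1(p-3)=C_1+l$. Applied to $y:=\frac M4e^{-C_1t}(\frac r{2\rho})^p$, this operator gives $ply\,(\frac1{T-t}-\frac1{r^2})$. This is nonpositive for $r\le2\rho$, because $4\rho^2\le T-t$. We have $\mu_1\ge y$ at $r=0$ and $r=2\rho$. The same holds at $t=0$, since $\mu_1(r,0)\ge\frac M2\min\{1,(r/r_*)^3\}$. By comparison and monotonicity in $r$,
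\begin{equation}\label{C2}
\mu_1(r,t)\ge c\min\big\{1,(r/\rho(t))^p\big\}\qquad\text{for }t\le t_1 .
\end{equation}
We next show that
\begin{equation}\label{C3}
\mu_2(r,t)\ge cT^l\,r/r_0\qquad\text{for }t\le t_1,\ \rho(t)\le r\le r_0 .
\end{equation}
For $t\le\frac T2$ we have $r\ge r_*$ and hence $\mu_2\ge\frac M2e^{-Nq_+t}$, without any assumption on $F$. For $t>\frac T2$ put $\theta:=\frac T2(r/r_0)^{1/l}<t$. Then $T-t\le8\theta$, so that $\rho(s)\le5^lr$ for $s\in[t-\theta,t]$. Integrating $\pa_t\mu_{i_j}\ge-Nq_+\mu_{i_j}+q_-\mu_{i_{j-1}}$ along the chain and using (\ref{C2}), we get
\[
\mu_2(r,t)\ge c\int_{t-\theta}^t(t-s)^{l-1}\mu_1(r,s)\,ds\ge c\,\theta^l,
\]
which proves (\ref{C3}).

By (\ref{C3}) and Lemma \ref{newton}, $\chi_1rF\ge cT^l/r_0-C\ge2B$ in the same region if $r_0$ is small, because $B\le Cr_0^{-1/2}$. This improved bound holds unconditionally at $t=0$. By continuity, $F$ confines up to every $t_1<\min\{T,\tm\}$, and (\ref{C1}) forces $\tm\le T$.
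\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{t1}]
If $d\ge1$, apply Lemma \ref{A}. If $d=0$, then $a_i\chi_i>0$ for some $i$, because all phenotypes are motile. After relabelling, Lemma \ref{B3} applies if $n\ge3$. If $n=2$, Lemma \ref{B2} applies with arbitrarily small $r_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Part (i) follows from Proposition \ref{p2} and Lemma \ref{B2}. In part (ii), $d\ge1$ implies boundedness by Proposition \ref{p1}. If $d=0$, then after relabelling we are in case (B) or (C), and Lemma \ref{B3} or Lemma \ref{C} gives blow-up at every mass.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{FS} K. Fujie, T. Senba, Application of an Adams type inequality to a two-chemical substances chemotaxis system. J. Differential Equations 263 (2017), 88--148.
\bibitem{HV} M.A. Herrero, J.J.L. Vel\'azquez, A blow-up mechanism for a chemotaxis model. Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 633--683.
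\bibitem{HW} D. Horstmann, M. Winkler, Boundedness vs. blow-up in a chemotaxis system. J. Differential Equations 215 (2005), 52--107.
\bibitem{JL} W. J\"ager, S. Luckhaus, On explosions of solutions to a system of partial differential equations modelling chemotaxis. Trans. Amer. Math. Soc. 329 (1992), 819--824.
\bibitem{KS} E.F. Keller, L.A. Segel, Initiation of slime mold aggregation viewed as an instability. J. Theoret. Biol. 26 (1970), 399--415.
\bibitem{LS21} Ph. Lauren\c{c}ot, C. Stinner, Mass threshold for infinite-time blowup in a chemotaxis model with split population. SIAM J. Math. Anal. 53 (2021), 3385--3419.
\bibitem{LS24} Ph. Lauren\c{c}ot, C. Stinner, Singular limit of a chemotaxis model with indirect signal production and phenotype switching. arXiv:2403.13402.
\bibitem{LP} T. Lorenzi, K.J. Painter, Pattern formation within phenotype-structured chemotactic populations. Proc. R. Soc. A 481 (2025), 20250483.
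\bibitem{MLP} F.R. Macfarlane, T. Lorenzi, K.J. Painter, The impact of phenotypic heterogeneity on chemotactic self-organisation. Bull. Math. Biol. 84 (2022), 143.
\bibitem{MLL1} X. Mao, M. Liu, Y. Li, Finite-time blowup in a fully parabolic chemotaxis model involving indirect signal production. arXiv:2503.12439.
\bibitem{MLL2} X. Mao, M. Liu, Y. Li, Logarithmic energy--dissipation estimates for radial chemotaxis systems in critical dimensions. arXiv:2611.37285.
\bibitem{MW} N. Mizoguchi, M. Winkler, Blow-up in the two-dimensional parabolic Keller--Segel system. Preprint (2014).
\bibitem{Nag} T. Nagai, Blow-up of radially symmetric solutions to a chemotaxis system. Adv. Math. Sci. Appl. 5 (1995), 581--601.
\bibitem{PW} K.J. Painter, M. Winkler, Phenotype switching in chemotaxis aggregation models controls the spontaneous emergence of large densities. SIAM J. Appl. Math. 83 (2023), 2096--2117.
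\bibitem{TW17} Y. Tao, M. Winkler, Critical mass for infinite-time aggregation in a chemotaxis model with indirect signal production. J. Eur. Math. Soc. 19 (2017), 3641--3678.
\bibitem{TW24} Y. Tao, M. Winkler, A switch in dimension dependence of critical blow-up exponents in a Keller--Segel system involving indirect signal production. arXiv:2411.06475.
\bibitem{W10} M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller--Segel model. J. Differential Equations 248 (2010), 2889--2905.
\bibitem{W13} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system. J. Math. Pures Appl. 100 (2013), 748--767.
\bibitem{Log} Blow-up in the fully parabolic Keller--Segel system with logistic source. Preprint, arXiv:2612.31231.
\end{thebibliography}}
\end{document}
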